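\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\SetKwInput{Input}{Input}
\SetKwInput{Output}{Output}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Fact}{Fact}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\title{Quantum Identity Testing with Local Measurement:\\ Improved Streaming Algorithms and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many copies are needed to decide whether two unknown $m$-qubit states are equal or $\eps$-far in $\ell_1$ distance, if every qubit is measured on its own? Yu's streaming algorithm uses a fixed measurement and $O((6\sqrt2)^m/\eps^2)$ copies. The best earlier bound with randomized measurement is $\mathrm{poly}(m)4^m/\eps^2$.

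We show that the complexity with fixed local measurement is $\Theta(\sqrt{28}^{\,m}/\eps^2)$, with no logarithmic loss. With non-adaptive random Pauli bases, we show that $O(m^2\sqrt{12}^{\,m}/\eps^2)$ copies suffice. The underlying $\ell_2$ tester is optimal for Pauli measurement at high precision, up to a factor polynomial in $m$. Both algorithms also test independence.

Testing against the maximally mixed state was recently shown to cost $\tilde\Theta(\sqrt{10}^{\,m}/\eps^2)$ copies. We prove that this rate does not extend to identity testing. Some known separable states are exponentially harder to certify, even with arbitrary local measurements chosen adaptively from copy to copy. For Pauli measurement the base of the exponent is at least $104^{1/4}$.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}

In \emph{identity testing} we receive copies of two unknown $m$-qubit states $\rho$ and $\sigma$. We must distinguish $\rho=\sigma$ from $\|\rho-\sigma\|_1\ge\eps$ with probability at least $2/3$. \emph{Certification} is the special case in which $\sigma$ is known. \emph{Mixedness testing} is the further special case $\sigma=I/2^m$.

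Yu \cite{Yu19} proposed to solve this problem with \emph{local measurement}, where each qubit is measured as it arrives and no quantum memory is needed. His algorithm applies one six-outcome POVM to every qubit and uses $O(\sqrt{72}^{\,m}/\eps^2)$ copies. He later obtained $\mathrm{poly}(m)4^m/\eps^2$ with randomly chosen Pauli observables \cite{Yu23}.

Acharya, Dharmavarapu, Liu and Yu \cite{ADLY26a} recently studied mixedness testing. They proved that its complexity is $\tilde\Theta(\sqrt{10}^{\,m}/\eps^2)$ with randomized or adaptive local measurement, where the tilde hides factors polynomial in $m$. For fixed Pauli measurement they placed it between $\Omega(\sqrt{27}^{\,m}/\eps^2)$ and $O(\sqrt{30}^{\,m}/\eps^2)$.

With joint or general single-copy measurement, the maximally mixed state is a hardest target. It is therefore natural to expect the rate $\sqrt{10}^{\,m}$ for every $\sigma$. The obstacle is that a general state produces correlated outcomes, which inflate the variance of the usual statistics. We show that this inflation can be removed completely for fixed measurement. For randomized measurement it can be reduced, but not removed.

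\subsection{Our contributions}

Throughout, $d=2^m$ and $0<\eps\le2$. Lower bounds are stated for $m\ge m_0$ and $\eps\le\eps_0$, where $m_0$ and $\eps_0>0$ are absolute constants. The measurement models are defined in Section~\ref{sec:models}.

Our first result settles the problem in the model of \cite{Yu19}.

\begin{theorem}\label{thm:fixed}
The sample complexity of $m$-qubit identity testing with fixed local measurement is $\Theta(\sqrt{28}^{\,m}/\eps^2)$. The upper bound is attained by the six-outcome Pauli POVM, and also by a deterministic schedule of Pauli bases. The lower bound holds for every fixed schedule of local measurements, even for mixedness testing.
\end{theorem}

In particular, this closes the gap left in \cite{ADLY26a}. Our second result improves on the bound $4^m$ of \cite{Yu23} by an exponential factor.

\begin{theorem}\label{thm:random}
Identity testing can be performed with $O(m^2\sqrt{12}^{\,m}/\eps^2)$ copies, using non-adaptive randomized Pauli measurement. In the same model, $O(m^2\sqrt3^{\,m}/\eps^2+m\,3.4^m)$ copies distinguish $\rho=\sigma$ from $\|\rho-\sigma\|_2\ge\eps$.
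\end{theorem}

The third result separates certification from mixedness testing. It also shows that our $\ell_2$ tester is nearly optimal.

\begin{theorem}\label{thm:lower}
In each of the following statements, $\sigma$ is a suitable known separable state, and the tester may be adaptive.
\begin{enumerate}
\item[(i)] With Pauli measurement, certifying $\sigma$ needs $\Omega(104^{m/4}/(m^2\eps^2))$ copies.
\item[(ii)] There is a constant $\gamma>\sqrt{10}$ such that, with arbitrary local measurement, certifying $\sigma$ needs $\Omega(\gamma^m/\eps^2)$ copies. Here $\sigma$ is diagonal in the computational basis.
\item[(iii)] With Pauli measurement and $\eps\le 1/(160d)$, distinguishing $\rho=\sigma$ from $\|\rho-\sigma\|_2\ge\eps$ needs $\Omega(\sqrt3^{\,m}/(m^2\eps^2))$ copies.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{\textbf{Earlier work}}&\multicolumn{2}{c|}{\textbf{This paper}}\\ \hline
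\textbf{Measurement}&Lower&Upper&Lower&Upper\\ \hline
Fixed&$5.196$ \cite{ADLY26a}&$8.485$ \cite{Yu19}&$5.292$&$5.292$\\ \hline
Randomized Pauli&$3.162$ \cite{ADLY26a}&$4$ \cite{Yu23}&$3.193$&$3.464$\\ \hline
Randomized local&$3.162$ \cite{ADLY26a}&$4$ \cite{Yu23}&$\gamma>\sqrt{10}$&$3.464$\\ \hline
\end{tabular}
\caption{The base $c$, rounded, in bounds $c^m/\eps^2$ for $\ell_1$ identity testing. The earlier bounds for fixed measurement concern Pauli measurement. For mixedness testing alone, \cite{ADLY26a} has the fixed upper bound $5.477$.}
\end{table}

As in \cite{Yu19}, the identity testers yield independence testers.

\begin{Cor}\label{cor:ind}
Divide the $m$ qubits among any number $k\ge2$ of parties. Testing whether $\rho$ is a product state or $\eps$-far from all product states costs $\Theta(\sqrt{28}^{\,m}/\eps^2)$ copies with fixed local measurement. It costs $O(m^2\sqrt{12}^{\,m}/\eps^2)$ copies with randomized Pauli measurement.
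\end{Cor}

Both algorithms first learn a coarse model of $(\rho+\sigma)/2$. They use it to build an estimator one qubit at a time, so that a single-qubit inequality can be multiplied over all qubits, however entangled the states are. Only the classical processing depends on the model; the measurements do not.

For Theorem~\ref{thm:lower} we take tensor powers of Gaussian perturbations on one or two qubits. On two qubits, we correlate pairs of Pauli operators that no local basis measures together. These correlations keep the spectrum of the perturbation flat while its measurable part hides in the noise of $\sigma$.

\subsection{Organization of this paper}
Section~\ref{sec:prior} reviews earlier work, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lemmata} proves the technical lemmata. Section~\ref{sec:conn} constructs the two estimators. Section~\ref{sec:upper} proves the upper bounds in Theorems~\ref{thm:fixed} and~\ref{thm:random}, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:ind} proves Corollary~\ref{cor:ind}.

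\section{Prior work on property testing}\label{sec:prior}

\subsection{Quantum state tomography and estimation}
Tomography with local measurement costs $\tilde\Theta(10^m/\eps^2)$ copies \cite{Yu20,ADLY25}. The lower bound perturbs the maximally mixed state along Pauli operators of high weight, as ours does for fixed measurement.

The standard estimator for the six-outcome POVM is the classical shadow \cite{HKP20}. Its variance, and that of related kernels, is analyzed for overlap estimation in \cite{HWX26,ADLY26b}. State-dependent dual frames are known to reduce variance \cite{DP07,FDTT24}. The single-qubit frame in Section~\ref{sec:connfixed} is of this kind. Our contribution there is to chain it along conditional states and obtain a worst-case bound.

\subsection{Quantum identity testing}
The complexity is $\Theta(d/\eps^2)$ with joint measurement \cite{OW15,BOW19}. It is $\Theta(d^{3/2}/\eps^2)$ with randomized or adaptive single-copy measurement \cite{BCL20,CHLL22}, and $\Theta(d^2/\eps^2)$ with fixed single-copy measurement \cite{Yu19,LA24}.

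The closest work to ours is \cite{ADLY26a}. It assigns to each Pauli basis a sum of squared Pauli coefficients with weights $3^{|P|}$. It then searches over bases with Levin's work investment strategy, which was also used in \cite{Yu23}. We keep this search and replace the weights by ones that depend on the basis and on the data.

Perturbing along the directions to which a fixed measurement is least sensitive is an idea of \cite{LA24}. Gaussian perturbations were used against adaptive testers in \cite{CHLL22}. The adaptive bound of \cite{ADLY26a} involves the operator and trace norms of an information matrix. Ours uses only its Frobenius norm, which is the quantity that our constructions control.

\subsection{Classical identity testing}
Our mean test is a standard $U$-statistic, similar to the $\ell_2$ tester of \cite{CDVV14}. Spending a few samples to reduce the variance of an $\ell_2$ test is the flattening idea of Diakonikolas and Kane \cite{DK16}.

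\section{Preliminaries}\label{sec:prelim}

\subsection{Pauli coefficients and distances}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ for the Frobenius norm. Let $\tau=\tr/d$ and $\vec P=(P_1,P_2,P_3)=(X,Y,Z)$. The weight $|P|$ of a Pauli string $P$ is the size of its support.

For Hermitian $A$, let $\hat A=(\tr AP)_P\in\R^{4^m}$. Then
\begin{equation}\label{eq:l1l2}
|\hat A|^2=d\|A\|_2^2\ge\|A\|_1^2 .
\end{equation}
For $u=(u_1,\dots,u_m)$, with each $u_i$ in the unit ball of $\R^3$, put
\[
\phi_u=\bigotimes_i(1,u_i)\in\R^{4^m},\qquad
s_\rho(u)=\tr\Big[\rho\bigotimes_i(I+u_i\cdot\vec P)\Big]=\langle\hat\rho,\phi_u\rangle .
\]

\subsection{Local measurement}\label{sec:models}
POVMs have finitely many outcomes. After merging proportional elements, a qubit POVM has the form $\{\mu_i(v)(I+v\cdot\vec P)\}_v$, where $\mu_i$ is a probability measure on the unit ball with mean zero. A \emph{local measurement} is a product $\mu=\mu_1\times\dots\times\mu_m$. It returns $u$ with probability $\mu(u)s_\rho(u)$.

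Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. The \emph{Pauli measurement} in basis $b\in\{1,2,3\}^m$ has $\mu_i$ uniform on $\{\pm e_{b_i}\}$. We record its outcome as $x\in\{\pm1\}^m$. For $S\subseteq[m]$, let $b_S$ be the Pauli string equal to $P_{b_i}$ on $S$ and to $I$ elsewhere. Then $\E_\rho\prod_{i\in S}x_i=\hat\rho(b_S)$.

The \emph{six-outcome POVM} has $\mu_i$ uniform on $\mathcal U=\{\pm e_1,\pm e_2,\pm e_3\}$. It amounts to using a fresh random Pauli basis for each copy.

A tester applies one local measurement to each copy. We consider three models.
\begin{itemize}
\item \emph{Fixed:} the list of measurements is deterministic and set in advance.
\item \emph{Randomized:} the list is drawn in advance from a distribution, so a random basis may be reused on many copies.
\item \emph{Adaptive:} each measurement may also depend on the outcomes from earlier copies.
\end{itemize}
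Classical processing is unrestricted and may be randomized.

\subsection{Tools from earlier work}
Below, $C$ denotes an absolute constant whose value may change.

\begin{Fact}[Bernstein]\label{f:bern}
If $|\xi|\le K$ and $\E\xi^2\le v$, then the mean of $n$ independent copies of $\xi$ is within $\beta$ of $\E\xi$, except with probability at most $2\exp(-n\beta^2/(2v+2K\beta))$.
\end{Fact}

\begin{Fact}[\cite{BBvH23}]\label{f:bbvh}
Let $G=\sum_PG_PP$, where $(G_P)$ is a centered real Gaussian vector with covariance $\Sigma$. Then
\[
\E\|G\|\le C\big(\|\E G^2\|^{1/2}+m^{3/2}(d\|\Sigma\|)^{1/2}\big).
\]
\end{Fact}
Here $d\|\Sigma\|$ is the norm of the covariance matrix of the entries of $G$.

\begin{Fact}[{\cite[Theorem 4.1]{Pin94}}]\label{f:pin}
Let $Z$ be a sum of martingale differences in a Euclidean space. Suppose each has norm at most $\beta$, and their conditional second moments sum to at most $v$. Then $(\E|Z|^p)^{1/p}\le C(\sqrt{pv}+p\beta)$ for $p\ge2$.
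\end{Fact}

\begin{Fact}[\cite{DLP05}]\label{f:ext}
Every qubit POVM is a convex combination of POVMs with at most four nonzero elements.
\end{Fact}

\section{Technical Lemmata}\label{sec:lemmata}

\subsection{Testing equality of means}

\begin{lemma}\label{l:mean}
Let $\xi,\zeta$ be random vectors with $\|\frac12(\E\xi\xi^T+\E\zeta\zeta^T)\|_2\le B$. Then $O((1+B/\theta)\log(1/\delta))$ samples of each distinguish $\E\xi=\E\zeta$ from $|\E\xi-\E\zeta|^2\ge\theta$, with error probability at most $\delta\le1/3$.
\end{lemma}
\begin{proof}
Take $n\ge\max\{2,400B/\theta\}$ independent differences $z_i=\xi_i-\zeta_i$. Let $\nu$ be their mean and $\Gamma$ their covariance, so $\|\Gamma\|_2\le2B$. The statistic $U=\binom n2^{-1}\sum_{i<j}\langle z_i,z_j\rangle$ has mean $|\nu|^2$, and
\[
\operatorname{Var}U=\frac4n\nu^T\Gamma\nu+\frac{2\|\Gamma\|_2^2}{n(n-1)}\le\frac{8B|\nu|^2}{n}+\frac{16B^2}{n^2}.
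\]
Reject when $U>\theta/2$. An error requires $U$ to deviate from its mean by at least $\frac12\max\{\theta,|\nu|^2\}$. By Chebyshev's inequality, this has probability at most $32B/(n\theta)+64B^2/(n\theta)^2<0.1$. Repeat and take a majority vote.
\end{proof}

\subsection{Learning a coarse model}

\begin{lemma}\label{l:learn}
Measure copies of a state $\omega$ with the six-outcome POVM. Each of the following can be done with probability at least $0.99$.
\begin{enumerate}
\item[(a)] From $O(m4^m)$ copies, output a state $\tilde\omega$ with $s_\omega(u)\le7s_{\tilde\omega}(u)$ for all $u\in\mathcal U^m$.
\item[(b)] From $O(m\,3.4^m)$ copies, output a state $\tilde\omega$ with $|\tr P(\omega-\tilde\omega)|^2\le4\cdot3^{|P|}/3.4^m$ for all $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ denote an outcome. In both parts we choose a state satisfying a list of inequalities. If no such state exists, we choose an arbitrary one.

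(a) For $u\in\mathcal U^m$ and $\kappa\in\{1,\frac12\}$, let $\bar s_\kappa(u)$ be the empirical mean of $\prod_i(1+3\kappa\,u_i\cdot v_i)$. For $v_i$ uniform on $\mathcal U$,
\begin{align*}
\E(I+v_i\cdot\vec P)(1+3\kappa u_i\cdot v_i)&=I+\kappa u_i\cdot\vec P,\\
\E(I+v_i\cdot\vec P)(1+3\kappa u_i\cdot v_i)^2&=(1+3\kappa^2)I+2\kappa u_i\cdot\vec P.
\end{align*}
So the product has mean $s_\omega(\kappa u)$. For $\kappa=1$ it is bounded by $4^m$ and has second moment $4^ms_\omega(u/2)$. For $\kappa=\frac12$ it is bounded by $2.5^m$ and has second moment at most $2.75^m$.

By Fact~\ref{f:bern} and a union bound, with probability at least $0.99$ the state $\omega'=\omega$ satisfies
\[
|s_{\omega'}(u/2)-\bar s_{1/2}(u)|\le1,\qquad |s_{\omega'}(u)-\bar s_1(u)|\le1+s_{\omega'}(u/2)\qquad\text{for all }u\in\mathcal U^m.
\]
Choose any state $\omega'$ satisfying these inequalities. Then
\[
s_\omega(u)\le s_{\omega'}(u)+2+s_{\omega'}(u/2)+s_\omega(u/2)\le s_{\omega'}(u)+2s_{\omega'}(u/2)+4.
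\]
Let $\mathcal D$ be the channel that halves the Bloch vector of each qubit, so that $s_{\mathcal D\omega'}(u)=s_{\omega'}(u/2)$. Output $\tilde\omega=(\omega'+2\mathcal D\omega'+4I/d)/7$.

(b) The variable $3^{|P|}\phi_v(P)$ has mean $\hat\omega(P)$. Its absolute value and its second moment are at most $3^{|P|}$. Put $\beta_P=(3^{|P|}/3.4^m)^{1/2}\le1$. By Fact~\ref{f:bern}, with probability at least $0.99$ every empirical mean is within $\beta_P$ of $\hat\omega(P)$. Output any state whose coefficients also have this property.
\end{proof}

\subsection{Gaussian perturbations}

Let $\Sigma\succeq0$ be a real matrix indexed by Pauli strings. For a standard Gaussian vector $g\in\R^{4^m}$, put $G=\sum_P(\Sigma^{1/2}g)_PP$. Then
\[
\E G^2=\sum_{P,Q}\Sigma_{PQ}PQ,\qquad \tau(G^2)=g^T\Sigma g,\qquad \|G\|\le|g|\,\|\E G^2\|^{1/2}.
\]
The last bound is the operator Cauchy--Schwarz inequality.

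Let $\sigma$ be a state, and let $\mu$ be a local measurement with $s_\sigma>0$ on its support. Define
\[
A_\sigma(\mu)=\E_{u\sim\mu}\frac{\phi_u\phi_u^T}{s_\sigma(u)},\qquad J(\mu)=\Sigma^{1/2}A_\sigma(\mu)\Sigma^{1/2}.
\]
With $u,v$ independent samples of $\mu$,
\begin{equation}\label{eq:J}
\|J(\mu)\|_2^2=\E_{u,v}\frac{(\phi_u^T\Sigma\phi_v)^2}{s_\sigma(u)s_\sigma(v)}.
\end{equation}
This norm is monotone in both $\Sigma$ and $A_\sigma(\mu)$ in the positive semidefinite order. Likewise, $\E G^2$ is monotone in $\Sigma$.

The class $\mathfrak M$ will be either the Pauli measurements, in which case we set $q=m$, or all local measurements, in which case we set $q=m^2$.

\begin{lemma}\label{l:hard}
Suppose that $\sigma\succeq I/(2d)$, that $G$ is traceless, that $\frac13\le\tr\Sigma\le1$, and that $\|\Sigma\|\le10^{-5}$. Let $R\ge1$ satisfy $\|\E G^2\|\le R^2$ and $\Pr[\|G\|\le R]\ge0.99$. For $0<\alpha\le1/(8R)$, put $\rho_g=\sigma+\alpha G/d$.

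Call $g$ \emph{good} if $\|G\|\le2R$ and $\tau(G^2)\ge\frac14$. For good $g$, the matrix $\rho_g$ is a state, and
\begin{equation}\label{eq:far}
\|\rho_g-\sigma\|_1\ge\frac{\alpha}{8R},\qquad\|\rho_g-\sigma\|_2\ge\frac{\alpha}{2\sqrt d}.
\end{equation}
Suppose an $n$-copy tester accepts $\sigma$ and rejects each good $\rho_g$, with probability at least $2/3$.
\begin{enumerate}
\item[(a)] If it uses fixed measurements $\mu^1,\dots,\mu^n$, then $\alpha^2\|\sum_tJ(\mu^t)\|_2>\frac14$.
\item[(b)] Suppose it is adaptive with measurements in $\mathfrak M$, and $\|J(\mu)\|_2\le h$ for all $\mu\in\mathfrak M$, where $d^{-2}\le h\le d^{-1}$. Then $n=\Omega(1/(q^2\alpha^2h))$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\|G\|\le2R$, then $\|\alpha G/d\|\le1/(4d)$, so $\rho_g$ is a state. The bounds \eqref{eq:far} follow from $\tau|G|\ge\tau(G^2)/\|G\|$ and $\|G\|_2^2=d\tau(G^2)$. Since $\operatorname{Var}\tau(G^2)=2\|\Sigma\|_2^2\le2\cdot10^{-5}$, we have $\Pr[\tau(G^2)<\frac14]\le0.01$.

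Put $a_u=\alpha\Sigma^{1/2}\phi_u/s_\sigma(u)$ and $H(\mu)=\alpha^2J(\mu)$. The likelihood ratio of outcome $u$ under $\rho_g$, relative to $\sigma$, is $1+g\cdot a_u$. It lies in $[\frac12,\frac32]$ when $\|G\|\le2R$. Under $\sigma$, the vector $a_u$ has mean zero and second moment $H(\mu)$.

(a) We use Ingster's method. Condition $g$ on being good, an event of probability at least $0.98$. Let $H=\sum_tH(\mu^t)$, and suppose $\|H\|_2\le\frac14$. The $\chi^2$ divergence of the mixture from the null distribution satisfies
\[
1+\chi^2=\E_{g,g'\text{ good}}\prod_t\big(1+g^TH(\mu^t)g'\big)\le\frac{\E\,e^{g^THg'}}{0.98^2}=\frac{\det(I-H^2)^{-1/2}}{0.98^2}<1.08.
\]
The total variation distance is then below $1/3$, a contradiction.

(b) \emph{The prior.} Let $\psi(g)=\min\{1,\max\{0,2-\|G\|/R\}\}$. This function is $1$-Lipschitz, and $\E\psi^2\ge0.99$. Draw $g$ from the Gaussian density reweighted by $\psi^2$. Then $g$ is good with probability at least $1-1/99$, so the tester distinguishes the mixture from $\sigma$ with advantage at least $0.3$.

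By Fact~\ref{f:ext} we may assume at most four outcomes per qubit. We then fix the tester's randomness so as to keep the advantage. By Pinsker's inequality, the KL divergence of the mixture transcript from the null transcript is at least $0.18$.

Let $\bar g_t$ be the posterior mean of $g$ after outcomes $u^1,\dots,u^t$. The next outcome has likelihood ratio $1+\bar g_t\cdot a_u$. The chain rule and $\mathrm{KL}\le\chi^2$ give
\begin{equation}\label{eq:chain}
0.18\le\sum_{t=0}^{n-1}\E\,\bar g_t^TH(\mu^{t+1})\bar g_t .
\end{equation}

\emph{Reduction to a martingale.} The posterior density is proportional to $e^{-|g|^2/2}\psi^2\prod_{j\le t}(1+g\cdot a_{u^j})$. Gaussian integration by parts gives
\[
\bar g_t=\E\Big[Z_t+\frac{2\nabla\psi}{\psi}\,\Big|\,u^1,\dots,u^t\Big],\qquad Z_t=\sum_{j\le t}\frac{a_{u^j}}{1+g\cdot a_{u^j}}.
\]
Put $\eta=\alpha^2h$. Under the prior, $\E|\nabla\psi/\psi|^2\le1/0.99$. Jensen's inequality therefore yields
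\begin{equation}\label{eq:jensen}
\E\,\bar g_t^TH(\mu^{t+1})\bar g_t\le2\,\E\sup_\mu Z_t^TH(\mu)Z_t+9\eta ,
\end{equation}
where the supremum is over members of $\mathfrak M$ with at most four outcomes per qubit.

Given $g$, the process $Z_t$ is a martingale. Its $j$th increment has conditional second moment at most $2H(\mu^j)$. Fix $\mu$. The conditional variances of $H(\mu)^{1/2}Z_t$ sum to at most $2n\eta^2$, because $\tr H(\mu)H(\mu^j)\le\eta^2$.

To bound the increments, let $u$ be any possible outcome and let $\mu'$ be uniform on $\prod_i\{\pm u_i\}$. Then $\mu'\in\mathfrak M$ and $a_ua_u^T\preceq2dH(\mu')$. Hence each increment of $H(\mu)^{1/2}Z_t$ has squared norm at most $8d\eta^2$.

Let $\mathcal N$ be a set of at most $e^p$ measurements, with $p\ge2$. Bounding the maximum by the $\ell_p$ norm and using Fact~\ref{f:pin},
\begin{equation}\label{eq:max}
\E\max_{\mu\in\mathcal N}Z_t^TH(\mu)Z_t\le C(pn+p^2d)\eta^2 .
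\end{equation}

\emph{The supremum.} For Pauli measurement, take all $3^m$ bases, so that $p=O(m)$.

For general local measurement, write $J=\sum_E\ell(E)\ell(E)^T/\tr(\sigma E)$. The sum is over the POVM elements $E$, and $\ell(E)=\Sigma^{1/2}\hat E/d$. For $E\succeq0$ we have $|\ell(E)|\le\tr E\le2d\tr(\sigma E)$. Differentiating shows that each summand is a $2^{O(m)}$-Lipschitz function on the positive cone.

Thus $J$ is $2^{O(m)}$-Lipschitz in the $16m$ bounded real parameters of the qubit POVMs. So some set $\mathcal N$ of size $e^{O(m^2)}$ approximates every $J(\mu)$ to within $d^{-3}\le h/d$ in operator norm. Since $\tr H(\mu)\le d\eta$, we have $\E|Z_t|^2\le2nd\eta$. Replacing the supremum by the maximum over $\mathcal N$ therefore costs at most $2n\eta^2$.

In both cases $p=O(q)$. Combining \eqref{eq:chain}--\eqref{eq:max} and using $d\eta\le1$ gives $0.18\le C(qn^2\eta^2+q^2n\eta)$. Hence $q^2n\eta=\Omega(1)$.
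\end{proof}

\section{Connections between Quantum Property Testing and Distribution Testing}\label{sec:conn}

We now map measurement outcomes to vectors to which Lemma~\ref{l:mean} applies. Each map depends on a reference state $\tilde\omega$. The reference state controls the variance, while the guarantee on the mean holds for all inputs.

\subsection{Fixed measurement}\label{sec:connfixed}

\begin{Prop}\label{p:fixed}
For every $m$-qubit state $\tilde\omega$ there is a map $\Phi:\mathcal U^m\to\R^{4^m}$ such that, under the six-outcome POVM,
\[
\E_\rho\Phi=\hat\rho\quad\text{for every state }\rho,\qquad\|\E_{\tilde\omega}\Phi\Phi^T\|_2^2\le28^m .
\]
\end{Prop}
\begin{proof}
For a Bloch vector $r$ and an outcome $v=xe_c$, with $x=\pm1$, define
\[
D_r(v)=\big(1,\ r+3(x-r_c)e_c\big)\in\R^4 .
\]
For $v$ uniform on $\mathcal U$, we have $\E D_r(v)=(1,0)$ and $\E\,v_cD_r(v)=(0,e_c)$. That is,
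\begin{equation}\label{eq:dual}
\E_{v\sim\mathcal U}\,D_r(v)(1,v)^T=I_4\qquad\text{for every }r .
\end{equation}

Now suppose the qubit has Bloch vector $r$. Given $c$, the variable $x-r_c$ has mean zero and variance $1-r_c^2$. The second moment of $D_r$ is therefore
\[
M_r=(1,r)(1,r)^T+\operatorname{diag}\big(0,\,3(1-r_1^2),\,3(1-r_2^2),\,3(1-r_3^2)\big).
\]
Consequently,
\begin{align}
\|M_r\|_2^2&=(1+|r|^2)^2+6\sum_cr_c^2(1-r_c^2)+9\sum_c(1-r_c^2)^2\notag\\
&=28-10|r|^2+|r|^4+3\sum_cr_c^4\le28 .\label{eq:28}
\end{align}

Let $r(u_{<i})$ be the Bloch vector of qubit $i$ of $\tilde\omega$, conditioned on the outcomes $u_1,\dots,u_{i-1}$. Set it to zero if these outcomes have probability zero. Define
\[
\Phi(u)=\bigotimes_{i=1}^mD_{r(u_{<i})}(u_i).
\]
For uniform $u\in\mathcal U^m$, average $\Phi(u)\phi_u^T$ first over $u_m$, then over $u_{m-1}$, and so on. By \eqref{eq:dual} the result is the identity matrix. Hence $\E_\rho\Phi=\E_u\Phi(u)\phi_u^T\hat\rho=\hat\rho$.

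We prove the second claim by induction on $m$. Let $r$ be the Bloch vector of the first qubit. Let $C_v$ be the second moment of the remaining tensor factors, given the first outcome $v$. These factors form the same construction for the conditional state, so $\|C_v\|_2^2\le28^{m-1}$. For independent first outcomes $v,v'$,
\[
\|\E_{\tilde\omega}\Phi\Phi^T\|_2^2=\E_{v,v'}\langle D_r(v),D_r(v')\rangle^2\tr(C_vC_{v'})\le28^{m-1}\|M_r\|_2^2\le28^m.\qedhere
\]
\end{proof}

\subsection{Randomized measurement}

For a basis $b$ and weights $a_1,\dots,a_m\ge0$, put $\Psi_b(x)=\bigotimes_i(\sqrt{a_i},\sqrt3\,x_i)$. The squared distance between its means under $\rho$ and $\sigma$ is
\[
L_b=\sum_{S\subseteq[m]}3^{|S|}\prod_{i\notin S}a_i\;\big(\hat\rho(b_S)-\hat\sigma(b_S)\big)^2 .
\]
For a state $\omega$, let $x,y$ be independent outcomes in basis $b$. Then
\begin{equation}\label{eq:V}
\|\E_\omega\Psi_b\Psi_b^T\|_2^2=\E_{x,y}\prod_i(a_i+3x_iy_i)^2=\sum_S\prod_{i\in S}6a_i\prod_{i\notin S}(9+a_i^2)\;\hat\omega(b_S)^2=:V_b(\omega).
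\end{equation}
The weights $a_i=1$ give the statistic of \cite{ADLY26a}. With those weights, $V_b$ can be as large as $16^m$.

\begin{Prop}\label{p:random}
For every state $\tilde\omega$ there are weights $a_i=a_i(b_1,\dots,b_i)\in[0,\frac32]$ with the following properties.
\begin{enumerate}
\item[(a)] For all $\rho,\sigma$ and uniformly random $b$, we have $\E_bL_b\ge|\hat\rho-\hat\sigma|^2$ and $L_b\le3^m|\hat\rho-\hat\sigma|^2$.
\item[(b)] If $|\tr P(\omega-\tilde\omega)|^2\le4\cdot3^{|P|}/3.4^m$ for all $P$, then $V_b(\omega)\le9\cdot12^m$ for every $b$.
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose $b_j$ and $a_j$ have been set for $j<i$. Work on two copies of the system, and let $Q_{j,c}$ be $P_c\otimes P_c$ acting on the two copies of qubit $j$. Define
\[
\Omega_{i-1}=\prod_{j<i}(a_jI+3Q_{j,b_j})^2\succeq0,\qquad W_{i-1}=\tr(\tilde\omega^{\otimes2}\Omega_{i-1}),\qquad t_c=\frac{\tr(\tilde\omega^{\otimes2}\Omega_{i-1}Q_{i,c})}{W_{i-1}} .
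\]
Expanding as in \eqref{eq:V}, both traces are nonnegative combinations of squared Pauli coefficients. In particular $W_{i-1}\ge9^{i-1}$ and $t_c\ge0$.

The operator $\sum_cQ_{i,c}$ equals $2\,\mathrm{SWAP}_i-I\preceq I$, and it acts on different qubits from $\Omega_{i-1}$. Hence $t_1+t_2+t_3\le1$. Set
\[
a_i=\tfrac32(1-t_{b_i}).
\]
Then $0\le a_i\le\frac32$, and $\E[a_i\mid b_{<i}]\ge1$. Writing $t=t_{b_i}$, we also have
\[
\frac{W_i}{W_{i-1}}=9+a_i^2+6a_it=12-\tfrac34(1-3t)^2\le12 .
\]
Therefore $V_b(\tilde\omega)=W_m\le12^m$ for every $b$.

(a) The coefficient of $(\hat\rho(P)-\hat\sigma(P))^2$ in $L_b$ is a product $\prod_i\xi_i$. If $P$ acts as $I$ on qubit $i$, then $\xi_i=a_i$. If it acts as $P_c$, then $\xi_i=3\cdot\mathbf 1[b_i=c]$. Each $\xi_i$ lies in $[0,3]$, depends only on $b_{\le i}$, and has conditional mean at least $1$ given $b_{<i}$. So the product is at most $3^m$ and has mean at least $1$.

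(b) The last expression in \eqref{eq:V} makes $\sqrt{V_b}$ a seminorm on Hermitian matrices. For $0\le a\le\frac32$ we have $9+a^2+18a\le3.4(9+a^2)$. Thus
\[
V_b(\omega-\tilde\omega)\le\frac4{3.4^m}\prod_i(9+a_i^2+18a_i)\le4\prod_i(9+a_i^2)\le4V_b(\tilde\omega).
\]
The last step keeps only the term $S=\emptyset$ of \eqref{eq:V}. The triangle inequality gives $\sqrt{V_b(\omega)}\le3\sqrt{12}^{\,m}$.
\end{proof}

\section{Quantum State Certification and Identity Testing}\label{sec:upper}

Let $\omega=(\rho+\sigma)/2$. To obtain an outcome for $\omega$, measure one copy of each state and keep one of the two outcomes at random.

\subsection{Fixed measurement}

\paragraph{Restatement of the upper bound in Theorem~\ref{thm:fixed}.}
$O(\sqrt{28}^{\,m}/\eps^2)$ copies suffice with fixed local measurement.

\medskip
\begin{algorithm}[H]
\Input{Copies of $\rho$ and $\sigma$, all measured with the six-outcome POVM.}
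\Output{``Yes'' if $\rho=\sigma$; ``No'' if $\|\rho-\sigma\|_1\ge\eps$.}
Compute $\tilde\omega$ from $O(m4^m)$ outcomes by Lemma~\ref{l:learn}(a)\;
Apply the map $\Phi$ of Proposition~\ref{p:fixed} to the remaining outcomes\;
Run Lemma~\ref{l:mean} with $B=7\sqrt{28}^{\,m}$, $\theta=\eps^2$ and $\delta=0.1$\;
\caption{An Identity Test with Fixed Measurement}
\end{algorithm}

\begin{proof}
With probability at least $0.99$ we have $s_\omega\le7s_{\tilde\omega}$. In that case
\[
\tfrac12(\E_\rho\Phi\Phi^T+\E_\sigma\Phi\Phi^T)=\E_\omega\Phi\Phi^T\preceq7\,\E_{\tilde\omega}\Phi\Phi^T ,
\]
so $B$ is a valid bound. The two means are $\hat\rho$ and $\hat\sigma$. By \eqref{eq:l1l2}, their squared distance is at least $\eps^2$ in the far case. The number of copies is $n=O(m4^m+\sqrt{28}^{\,m}/\eps^2)=O(\sqrt{28}^{\,m}/\eps^2)$.

For a deterministic schedule of Pauli bases, measure each state $\lceil2n/3^m\rceil$ times in every basis. Simulate the six-outcome POVM by drawing a random basis and reading its next unused outcome. By the Chernoff bound, some basis runs out with probability at most $2\cdot3^m\exp(-n/3^{m+1})$. This is below $0.01$ when the constant in $n$ is large.
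\end{proof}

\subsection{Randomized measurement}

\paragraph{Restatement of Theorem~\ref{thm:random}.}
$O(m^2\sqrt{12}^{\,m}/\theta+m\,3.4^m)$ copies distinguish $\rho=\sigma$ from $|\hat\rho-\hat\sigma|^2\ge\theta$, using randomized Pauli measurement.

\medskip
By \eqref{eq:l1l2}, the choice $\theta=\eps^2$ gives the $\ell_1$ statement, since $3.4<\sqrt{12}$. The choice $\theta=d\eps^2$ gives the $\ell_2$ statement.

\medskip
\begin{algorithm}[H]
\Input{Copies of $\rho$ and $\sigma$, and $\theta>0$.}
\Output{``Yes'' if $\rho=\sigma$; ``No'' if $|\hat\rho-\hat\sigma|^2\ge\theta$.}
Compute $\tilde\omega$ from $O(m\,3.4^m)$ copies by Lemma~\ref{l:learn}(b)\;
\For{$j\gets0$ \KwTo $j_*=\lceil m\log_23\rceil$}{
Draw $8\cdot2^j$ independent uniform Pauli bases\;
\For{each drawn basis $b$}{
Measure fresh copies in basis $b$, and apply $\Psi_b$ with the weights of Proposition~\ref{p:random}\;
Run Lemma~\ref{l:mean} with $B=3\sqrt{12}^{\,m}$, threshold $2^{j-1}\theta$ and $\delta=3^{-m}/3200$\;
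}
}
Return ``No'' if any test rejects, and ``Yes'' otherwise\;
\caption{An Identity Test with Randomized Measurement}
\end{algorithm}

\begin{proof}
The bases, and the number of copies measured in each, do not depend on any outcome. So the measurement is non-adaptive.

Condition on the success of line~1. By Proposition~\ref{p:random}(b), the bound $B$ is valid for every basis. There are at most $32\cdot3^m$ tests. Except with probability $0.01$, every test whose promise holds answers correctly. If $\rho=\sigma$, then every $L_b$ is zero and the algorithm accepts.

Suppose instead that $\theta'=|\hat\rho-\hat\sigma|^2\ge\theta$. Since $L_b\le2^{j_*}\theta'$,
\[
L_b\le\frac{\theta'}2+\sum_{j=0}^{j_*}2^j\theta'\,\mathbf 1[L_b\ge2^{j-1}\theta'].
\]
Taking expectations and using Proposition~\ref{p:random}(a) gives
\[
\sum_{j=0}^{j_*}2^j\Pr_b[L_b\ge2^{j-1}\theta]\ge\tfrac12 .
\]
So, except with probability $e^{-4}$, some drawn basis reaches the threshold of its level. The test for that basis rejects.

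The loop uses
\[
\sum_{j=0}^{j_*}8\cdot2^j\cdot O\Big(m\Big(1+\frac{\sqrt{12}^{\,m}}{2^j\theta}\Big)\Big)=O\Big(m3^m+\frac{m^2\sqrt{12}^{\,m}}{\theta}\Big)
\]
copies.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

When $\sigma$ is known, outcomes from its copies can be simulated. Lower bounds for certification therefore apply to identity testing.

\subsection{Fixed measurement}\label{sec:lbfixed}

\paragraph{Restatement of the lower bound in Theorem~\ref{thm:fixed}.}
Mixedness testing with fixed local measurement needs $\Omega(\sqrt{28}^{\,m}/\eps^2)$ copies.

\begin{proof}
Let $\sigma=I/d$, and let $\mu^1,\dots,\mu^n$ be the measurements. Each $\mu^t_i$ has mean zero, so
\[
A_\sigma(\mu^t)=\bigotimes_i\big(1\oplus\E_{v\sim\mu^t_i}vv^T\big),\qquad\text{where }\tr\E_{v\sim\mu^t_i}vv^T\le1 .
\]
Hence $\sum_tA_\sigma(\mu^t)=\bigoplus_{S\subseteq[m]}A_S$. The block $A_S$ acts on the $3^{|S|}$ Pauli strings with support $S$, and $\tr A_S\le n$.

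Let $\Pi_S$ project onto the eigenvectors of $A_S$ with eigenvalue at most $2n/3^{|S|}$. Its rank is at least $3^{|S|}/2$. Take
\[
\Sigma=28^{-m}\bigoplus_{S\supseteq\{1,2\}}9^{|S|}\,\Pi_S ,
\]
with zero on the other blocks. The restriction on $S$ makes $G$ traceless, and it will also be used in Section~\ref{sec:ind}. Since $\sum_S27^{|S|}=28^m$,
\[
\tfrac12\big(\tfrac{27}{28}\big)^2\le\tr\Sigma\le1,\qquad\E G^2\preceq28^{-m}\sum_P9^{|P|}P^2=I,\qquad d\|\Sigma\|\le\big(\tfrac9{14}\big)^m .
\]
By Fact~\ref{f:bbvh} and Markov's inequality, Lemma~\ref{l:hard} applies with an absolute constant $R$. Set $\alpha=8R\eps$. Finally,
\[
\Big\|\sum_tJ(\mu^t)\Big\|_2^2\le28^{-2m}\sum_S81^{|S|}\cdot\frac{2n}{3^{|S|}}\cdot n=\frac{2n^2}{28^m}.
\]
Lemma~\ref{l:hard}(a) gives $n=\Omega(\sqrt{28}^{\,m}/\eps^2)$.
\end{proof}

\subsection{From small blocks to many qubits}

A \emph{block} for $\mathfrak M$ consists of a $k$-qubit state $\sigma_0$ and a covariance $\Sigma_0$, whose trace $T$ satisfies
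\[
4^k<T<16^k,\qquad\|\Sigma_0\|<T,\qquad\|J(\mu)\|_2^2\le T\quad\text{for all $k$-qubit }\mu\in\mathfrak M.
\]
Here $J$ is computed from $\sigma_0$ and $\Sigma_0$. Let $G_0$ be the associated Gaussian matrix. The block is \emph{flat} if $\E G_0^2=TI$ and the eigenvalues of $\Sigma_0/T$ have Shannon entropy greater than $k$ bits.

\begin{lemma}\label{l:tensor}
Fix a block. Let $m=kt$ be sufficiently large, and let $\sigma=\frac12\sigma_0^{\otimes t}+\frac12I/d$. The following hold for adaptive testers with measurements in $\mathfrak M$.
\begin{enumerate}
\item[(a)] For $\eps\le1/(160d)$, certifying $\sigma$ in $\ell_2$ distance needs $\Omega(T^{t/2}/(q^2d\eps^2))$ copies.
\item[(b)] If the block is flat and $\eps\le\eps_0$, certifying $\sigma$ in $\ell_1$ distance needs $\Omega(T^{t/2}/(q^2\eps^2))$ copies.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma^\circ=(\Sigma_0/T)^{\otimes t}$. Given $0\preceq\Sigma'\preceq\Sigma^\circ$, let $\Sigma=\Pi\Sigma'\Pi$, where $\Pi$ sets the identity coordinate to zero. Then $G$ is traceless, $\|\Sigma\|\le\|\Sigma'\|=o(1)$, and $\tr\Sigma=\tr\Sigma'-o(1)$.

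We first bound $J$. For $z\in\R^{4^m}$, let $f(u)=\langle z,\phi_u\rangle$. Then $z_I=\E_\mu f$, and $z_I^2\le\E_\mu f^2/s_\sigma$ by Cauchy--Schwarz. Since $s_\sigma\ge\frac12$,
\[
\E_\mu\frac{(f-z_I)^2}{s_\sigma}\le2\,\E_\mu\frac{f^2}{s_\sigma}+4z_I^2\le6\,\E_\mu\frac{f^2}{s_\sigma}.
\]
Thus $\Pi A_\sigma\Pi\preceq6A_\sigma\preceq12A_{\sigma_0^{\otimes t}}$, and the last matrix is a tensor product over the blocks. By monotonicity,
\[
\|J(\mu)\|_2\le12\,(\sqrt T/T)^t=12\,T^{-t/2}=:h .
\]
For large $t$, this lies between $d^{-2}$ and $d^{-1}$.

(a) Take $\Sigma'=\Sigma^\circ$. Since $\|G\|^2\le d\tau(G^2)$, Markov's inequality allows $R=10\sqrt d$. Apply Lemma~\ref{l:hard}(b) with $\alpha=2\sqrt d\,\eps$.

(b) Write the entropy as $k+2\beta$, with $\beta>0$. Let $\Sigma'$ keep the spectral components of $\Sigma^\circ$ with eigenvalue at most $2^{-(k+\beta)t}$. By the law of large numbers, $\tr\Sigma'\to1$. Also $d\|\Sigma\|\le2^{-\beta t}$.

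The Gaussian matrix $G'$ with covariance $\Sigma'$ satisfies $\E G'^2\preceq(\E G_0^2/T)^{\otimes t}=I$. The matrix $G$ has the law of $G'-G'_II$, so $\E G^2\preceq4I$. Fact~\ref{f:bbvh} now allows a constant $R$. Apply Lemma~\ref{l:hard}(b) with $\alpha=8R\eps$.
\end{proof}

Our blocks have $k\le2$. If $k=2$ and $m$ is odd, append a maximally mixed qubit, which changes only constants. It remains to construct three blocks. In each, $\sigma_0$ is separable, and hence so is $\sigma$.

\subsection{Pauli measurement}

Let $N=(X+Y+Z)/\sqrt3$. Complete it to a rotated Pauli triple $(U,V,N)$ with $UV=iN$. We specify $\Sigma_0$ by writing $G_0=\sum_jg_jB_j$ with independent standard Gaussians $g_j$. Then $\phi_u^T\Sigma_0\phi_v=\sum_jf_j(u)f_j(v)$, where $f_j(u)=2^{-k}\langle\hat B_j,\phi_u\rangle$.

\paragraph{Restatement of Theorem~\ref{thm:lower}(iii).}
Certification in $\ell_2$ distance with Pauli measurement needs $\Omega(\sqrt3^{\,m}/(m^2\eps^2))$ copies, for $\eps\le1/(160d)$.

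\begin{proof}
Take $k=1$ and $\sigma_0=(I+N)/2$. Let the $B_j$ be $\sqrt2(I+2N)$ and $\sqrt{2/3}\,P_c$ for $c=1,2,3$. Then $T=12$ and $\|\Sigma_0\|=32/3$.

In every Pauli basis, $s_{\sigma_0}$ equals $s(x)=1+x/\sqrt3$. The kernel $\phi_u^T\Sigma_0\phi_v$ equals
\[
2+\tfrac4{\sqrt3}(x+y)+\tfrac{10}3xy=s(x)s(y)(1+3xy).
\]
By \eqref{eq:J}, $\|J\|_2^2=\E\,s(x)s(y)(10+6xy)=12$, where $x,y$ are uniform signs. Apply Lemma~\ref{l:tensor}(a).
\end{proof}

For two qubits, write $\sx=x_1x_2$, $\sy=y_1y_2$ and $K=(1+3x_1y_1)(1+3x_2y_2)$. We will use the identities
\begin{equation}\label{eq:K}
K(\sx+\sy)=10(\sx+\sy)+6(x_1y_2+x_2y_1),\qquad K^2=(10+6x_1y_1)(10+6x_2y_2).
\end{equation}

\paragraph{Restatement of Theorem~\ref{thm:lower}(i).}
Certification in $\ell_1$ distance with Pauli measurement needs $\Omega(104^{m/4}/(m^2\eps^2))$ copies.

\begin{proof}
Take $k=2$ and $\sigma_0=(I+N\otimes N)/4$. Let
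\begin{align*}
B_1&=\sqrt2\,(I+5N\otimes N),&B_2&=\sqrt8\,(U\otimes U+V\otimes V),\\
B_3&=\sqrt8\,(U\otimes V-V\otimes U),&B_4&=\sqrt6\,(N\otimes I+I\otimes N).
\end{align*}
Let $B_5,\dots,B_{10}$ be $\sqrt{4/3}$ times the six Pauli strings of weight one. Then
\[
B_1^2=52I+20N\otimes N,\qquad B_2^2=B_3^2=16I-16N\otimes N,\qquad B_4^2=12I+12N\otimes N ,
\]
and the remaining squares sum to $8I$. The $N\otimes N$ terms cancel, so $\E G_0^2=104I$ and $T=104$.

The nonzero eigenvalues of $\Sigma_0$ are $52$, $16$, $16$, $40/3$, and five copies of $4/3$. After normalization, their entropy is
\[
\tfrac12+\tfrac4{13}\log_2\tfrac{13}2+\tfrac5{39}\log_2\tfrac{39}5+\tfrac5{78}\log_278>2.1 .
\]

Fix a Pauli basis $b$. Then $s_{\sigma_0}$ equals $s(x)=1+\sx/3$. Also $f_1=\sqrt2(1+\frac53\sx)$ and $f_4=\sqrt2(x_1+x_2)$.

Let $w_i$ be the projection of $e_{b_i}$ onto the plane orthogonal to $(1,1,1)$, so $|w_i|^2=\frac23$. Then $f_2=\sqrt8\,\sx\,(w_1\cdot w_2)$ and $f_3=\sqrt8\,\sx\det(w_1,w_2)$. Together they contribute $8|w_1|^2|w_2|^2\sx\sy=\frac{32}9\sx\sy$ to the kernel. The last six matrices contribute $\frac43(x_1y_1+x_2y_2)$. The kernel is therefore
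\[
2+\tfrac{10}3(\sx+\sy)+\tfrac{82}9\sx\sy+\tfrac{10}3(x_1y_1+x_2y_2)+2(x_1y_2+x_2y_1)=s(x)s(y)K .
\]
By \eqref{eq:J} and \eqref{eq:K}, $\|J\|_2^2=\E\,s(x)s(y)K^2=100+36/9=104$. So this is a flat block, and Lemma~\ref{l:tensor}(b) applies.
\end{proof}

\subsection{Arbitrary local measurement}

\paragraph{Restatement of Theorem~\ref{thm:lower}(ii).}
For some $\gamma>\sqrt{10}$, certifying a suitable diagonal state with local measurement needs $\Omega(\gamma^m/\eps^2)$ copies.

\begin{proof}
Take $k=2$ and $\sigma_0=(I+rZ\otimes Z)/4$, where $r>0$ is a small constant. The diagonal entries of $\Sigma_0$ are $3^{|P|}$, except that the $ZZ$ entry is $9+2r^2$. Its nonzero off-diagonal entries, up to symmetry, are
\[
(II,ZZ):10r,\qquad(ZI,IZ):6r,\qquad(XX,YY):8r,\qquad(XY,YX):-8r .
\]
Thus $T=100+2r^2$. The Pauli products in these four entries are $ZZ$, $ZZ$, $-ZZ$ and $ZZ$, so $\E G_0^2=TI$. For small $r$, we have $\Sigma_0\succ0$ and $\|\Sigma_0\|<T/8$, so the entropy exceeds three bits. It remains to show that $\|J(\mu)\|_2^2\le T$ for every local measurement $\mu$.

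A superscript $z$ denotes the third coordinate of a vector. Put $w(u)=u_1^zu_2^z$, so that $s_{\sigma_0}=1+rw$. The kernel is $K_0+rK_1+2r^2w(u)w(v)$, where
\begin{align*}
K_0&=(1+3u_1\cdot v_1)(1+3u_2\cdot v_2),\\
K_1&=10\big(w(u)+w(v)\big)+6(u_1^zv_2^z+v_1^zu_2^z)+8(u_1\times v_1)^z(u_2\times v_2)^z .
\end{align*}
Expanding \eqref{eq:J} in $r$ gives, uniformly in $\mu$,
\[
\|J(\mu)\|_2^2=F_0+rF_1+r^2F_2+O(r^3).
\]
Each $F_j$ is the expectation of a fixed polynomial in $u$ and $v$. Let $\lambda_i=1-\E(u_i\cdot v_i)^2\in[0,1]$ and $\lambda=\lambda_1+\lambda_2$.

\emph{Order zero.} Since the $\mu_i$ have mean zero,
\[
F_0=(10-9\lambda_1)(10-9\lambda_2)\le100-49\lambda .
\]

\emph{Order one.} We have $F_1=2\,\E K_0K_1-2\,\E K_0^2w(u)$. The first term vanishes. Indeed, $\E(1+3u_i\cdot v_i)u_i^z=0$ because the means are zero, and $\E(1+3u_i\cdot v_i)(u_i\times v_i)^z=0$ by antisymmetry. For the second term,
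\[
\big|\E(1+3u_i\cdot v_i)^2u_i^z\big|=9\,\big|\E\big((u_i\cdot v_i)^2-1\big)u_i^z\big|\le9\lambda_i .
\]
Hence $|F_1|\le162\lambda_1\lambda_2\le81\lambda$.

\emph{Order two.} Suppose first that $\lambda=0$. Then each $\mu_i$ is uniform on a pair $\pm n_i$ of unit vectors. Write $u_i=x_in_i$, $v_i=y_in_i$ and $\kappa=rn_1^zn_2^z$. The cross products vanish, and $s_{\sigma_0}$ equals $s(x)=1+\kappa\sx$. By \eqref{eq:K}, the kernel is
\[
K(1+\kappa\sx+\kappa\sy)+2\kappa^2\sx\sy=Ks(x)s(y)+\kappa^2\sx\sy(2-K).
\]
Since $\E K\sx\sy=9$ and $\E K^2\sx\sy=36$,
\[
\|J\|_2^2=(100+36\kappa^2)+2\kappa^2(18-36)+O(\kappa^4)=100+O(\kappa^4).
\]
So $F_2=0$ whenever $\lambda=0$.

The set of pairs of mean-zero probability measures on the ball is weakly compact, and $F_2$ and $\lambda$ are continuous on it. On the compact set $\{F_2\ge1\}$, the function $\lambda$ is therefore bounded away from zero. It follows that $F_2\le1+C\lambda$ everywhere.

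Combining the three orders, for all sufficiently small $r$,
\[
\|J(\mu)\|_2^2\le100-(49-81r-Cr^2)\lambda+r^2+O(r^3)\le100+2r^2=T .
\]
So this is a flat block. Lemma~\ref{l:tensor}(b) gives $\Omega((100+2r^2)^{m/4}/(m^4\eps^2))$. Any $\gamma$ strictly between $\sqrt{10}$ and $(100+2r^2)^{1/4}$ absorbs the factor $m^4$.
\end{proof}

\section{Testing Independence}\label{sec:ind}

\paragraph{Restatement of Corollary~\ref{cor:ind}.}
For any partition into $k\ge2$ parties, independence testing costs $\Theta(\sqrt{28}^{\,m}/\eps^2)$ copies with fixed local measurement, and $O(m^2\sqrt{12}^{\,m}/\eps^2)$ copies with randomized Pauli measurement.

\begin{proof}
Let $\rho_j$ be the marginal of party $j$, and $\rho_{\le j}$ the marginal of the first $j$ parties. By the triangle inequality,
\[
\|\rho-\rho_1\otimes\dots\otimes\rho_k\|_1\le\sum_{j=2}^k\|\rho_{\le j}-\rho_{\le j-1}\otimes\rho_j\|_1 .
\]
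Two copies of $\rho$ simulate a local measurement of $\rho_{\le j-1}\otimes\rho_j$. Test the $j$th term with accuracy $\eps/(2l^2)$ and error probability $1/(6l^2)$, where $l=k-j+1$. The accuracies sum to less than $\eps$, and the error probabilities sum to less than $1/3$.

This test involves at most $m-l+1$ qubits. So the costs form a geometric series with polynomial weights in $l$. Both upper bounds follow from Theorems~\ref{thm:fixed} and~\ref{thm:random}.

For the lower bound, label the qubits so that qubits $1$ and $2$ belong to different parties. Consider the cut between the party holding qubit $1$ and all the others. In Section~\ref{sec:lbfixed}, every Pauli string in $G$ acts on both qubits. Hence both marginals of $\rho_g$ across the cut are maximally mixed.

A state within $\delta$ of a bipartite product state is within $3\delta$ of the product of its own marginals \cite[Proposition 1]{Yu19}. So every good $\rho_g$ is $\eps/3$-far from all product states, whereas $I/d$ is a product state. The bound of Section~\ref{sec:lbfixed} applies.
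\end{proof}

\section{Discussion}

We have determined the complexity of identity testing with fixed local measurement up to constants. We have also determined the high-precision $\ell_2$ complexity with Pauli measurement up to polynomial factors.

We have not determined the $\ell_1$ exponent with randomized measurement. For Pauli measurement its base lies between $104^{1/4}$ and $\sqrt{12}$. By Theorem~\ref{thm:lower}(iii), a Pauli tester that improves on $\sqrt{12}$ at all precisions must use more about the $\ell_1$ distance than the inequality \eqref{eq:l1l2}. Our lower bounds allow adaptivity between copies, but not between the qubits of one copy. Whether that further freedom restores the rate $\sqrt{10}^{\,m}$ is open.

\begin{thebibliography}{ADLY26b}
\small
\bibitem[ADLY25]{ADLY25} J. Acharya, A. Dharmavarapu, Y. Liu, N. Yu. Pauli measurements are near-optimal for single-qubit tomography. arXiv:2507.22001.
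\bibitem[ADLY26a]{ADLY26a} J. Acharya, A. Dharmavarapu, Y. Liu, N. Yu. Near-optimal mixedness testing with Pauli measurements. arXiv:2608.18839.
\bibitem[ADLY26b]{ADLY26b} J. Acharya, A. Dharmavarapu, Y. Liu, N. Yu. Sublinear copies suffice for fidelity estimation with Pauli measurements. arXiv:2609.35547.
\bibitem[BBvH23]{BBvH23} A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.
\bibitem[BCL20]{BCL20} S. Bubeck, S. Chen, J. Li. Entanglement is necessary for optimal quantum property testing. FOCS 2020.
\bibitem[BOW19]{BOW19} C. B\u{a}descu, R. O'Donnell, J. Wright. Quantum state certification. STOC 2019.
\bibitem[CDVV14]{CDVV14} S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. SODA 2014.
\bibitem[CHLL22]{CHLL22} S. Chen, B. Huang, J. Li, A. Liu. Tight bounds for quantum state certification with incoherent measurements. FOCS 2022.
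\bibitem[DK16]{DK16} I. Diakonikolas, D. Kane. A new approach for testing properties of discrete distributions. FOCS 2016.
\bibitem[DLP05]{DLP05} G. M. D'Ariano, P. Lo Presti, P. Perinotti. Classical randomness in quantum measurements. \emph{J. Phys. A} 38, 2005.
\bibitem[DP07]{DP07} G. M. D'Ariano, P. Perinotti. Optimal data processing for quantum measurements. \emph{Phys. Rev. Lett.} 98, 2007.
\bibitem[FDTT24]{FDTT24} L. Fischer, T. Dao, I. Tavernelli, F. Tacchino. Dual frame optimization for informationally complete quantum measurements. arXiv:2401.18071.
\bibitem[HKP20]{HKP20} H.-Y. Huang, R. Kueng, J. Preskill. Predicting many properties of a quantum system from very few measurements. \emph{Nature Physics} 16, 2020.
\bibitem[HWX26]{HWX26} Z. Huang, K. Wang, P. Xu. Worst-case sample complexity bounds for distributed inner product estimation with local randomized measurements. arXiv:2605.14256.
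\bibitem[LA24]{LA24} Y. Liu, J. Acharya. The role of randomness in quantum state certification with unentangled measurements. COLT 2024.
\bibitem[OW15]{OW15} R. O'Donnell, J. Wright. Quantum spectrum testing. STOC 2015.
\bibitem[Pin94]{Pin94} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem[Yu19]{Yu19} N. Yu. Quantum identity testing: a streaming algorithm and applications. arXiv:1904.03218.
\bibitem[Yu20]{Yu20} N. Yu. Sample efficient tomography via Pauli measurements. arXiv:2009.04610.
\bibitem[Yu23]{Yu23} N. Yu. Almost tight sample complexity analysis of quantum identity testing by Pauli measurements. \emph{IEEE Trans. Inf. Theory} 69, 2023. Preliminary version: arXiv:2009.11518.
\end{thebibliography}

\end{document}
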